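\documentclass[twoside,leqno,10pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Square-Free Sieve for Thin Orbits of Dimension Greater than $1/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an inequality of larger sieve type for prime power moduli. We deduce that a matrix entry on a finitely generated non-elementary subgroup of $\SL_2(\Z)$ is square-free with the expected density whenever the critical exponent exceeds $1/3$, and $k$-free with the expected density whenever it exceeds $1/(k+1)$. The same holds for denominators of continued fractions with restricted partial quotients. For example, a positive proportion of the fractions with all partial quotients in $\{2,3\}$ have a square-free denominator.
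\end{abstract}

\maketitle

\section{Introduction and History}

Let $\Gamma$ be a finitely generated subgroup of $\SL_2(\Z)$ which is non-elementary, that is, not virtually cyclic. The number of its elements of norm at most $T$ has order $T^{2\delta}$, where $\delta\in(0,1]$ is the critical exponent of $\Gamma$, or equivalently the Hausdorff dimension of its limit set. The affine sieve of Bourgain, Gamburd and Sarnak \cite{BGS} shows that an entry of $\gamma\in\Gamma$ has boundedly many prime factors for infinitely many $\gamma$, however small $\delta$ may be. \newline

The affine sieve does not tell us how often the entry is square-free. One expects the density to be the one dictated by congruences. But expansion controls only moduli up to a small power of $T$, while the squares of all primes up to $T^{1/2}$ have to be excluded. If $\delta<1/2$, the values in question form a set of integers of density zero, so the scarcity of integers with a large square factor is of no help by itself. The same obstacle arises for denominators of continued fractions with restricted partial quotients, and for integers with restricted digits, on which see Filaseta and Konyagin \cite{FK}. \newline

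The closest earlier results are due to Bourgain and Kontorovich and concern $\delta$ near $1$. They showed that almost every admissible integer is represented, for groups with parabolic elements in \cite{BK1} and for continued fractions in \cite{BK2}. In \cite{BK3} they carried out a square-free sieve for the discriminants $(\operatorname{tr}\gamma)^2-4$ when the partial quotients run over a large alphabet. For entries there is also an elementary approach. A lattice of index $p^2$ contains, up to sign, at most one primitive vector of length less than $p$. This leads to a bound of roughly $p^{-2\delta}$ for the proportion of $\gamma$ with entry divisible by $p^2$, which can be summed over $p$ only if $\delta>1/2$. We know of no unconditional asymptotic formula in the literature for $\delta\le 1/2$. \newline

Our purpose is to solve the problem for all $\delta>1/3$. The range $\delta\le 1/3$ remains open, and we do not treat the trace. \newline

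Following Bourgain and Kontorovich, we factor $\gamma$ to obtain a bilinear form. We then average over the sparse set of moduli $p^2$. The argument behind Gallagher's larger sieve \cite{Gal} just fails to save anything in this average; see Dietmann, Elsholtz and Ruzsa \cite{DER} for a discussion of its limits modulo squares. To save a power, we pass from $p^2$ to the complementary divisor $r$, keep the condition of divisibility by $r$, and sieve for the condition that the quotient is a square. This device goes back to Hooley's work on power-free values of polynomials \cite{Hoo}. We implement it with Heath-Brown's square sieve \cite{HB} and its analogue for higher powers \cite{Mun}. \newline

No spectral gap is needed, since we use equidistribution only to fixed moduli. For the same reason, our asymptotic formulae come without error terms.

\section{Statements of Results}

Throughout, $k\ge2$ is a fixed integer, the letters $p$ and $\ell$ denote primes, and $0$ is not regarded as $k$-free. We write $|v|$ for the Euclidean length of a vector and $\|\gamma\|$ for the operator norm of a matrix. A vector in $\Z^2$ is primitive if its coordinates are coprime. For a finite set $\cV$ of primitive vectors, put
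\[ E(\cV,q)=\left|\{(v,v')\in\cV^2:\ q\mid\det(v,v')\}\right|. \]
Our basic inequality requires no structure of $\cV$.

\begin{theorem}\label{larger}
Let $\varepsilon>0$ and $P,V\ge2$. Let $\cV$ be a set of at most $n$ primitive vectors of length at most $V$. Then
\begin{equation}\label{largereq}
\sum_{P<p\le2P}E(\cV,p^k)\ll Pn+V^{1+\varepsilon}P^{-k/2}n^{3/2},
\end{equation}
where the implied constant depends only on $k$ and $\varepsilon$.
\end{theorem}

Gallagher's argument gives $n^2\log V$ in place of the last term. Thus \eqref{largereq} is stronger once $n$ exceeds $V^2/P^k$ by a power of $V$. \newline

Now fix a primitive row vector $u$ and a primitive column vector $w$. For $\Gamma\subseteq\GL_2(\Z)$ we set
\[ f(\gamma)=u\gamma w \quad\mbox{and}\quad \Gamma(T)=\{\gamma\in\Gamma:\ \|\gamma\|\le T\}. \]
Each of the four entries of $\gamma$ is such a function $f$. Let $0<\delta\le1$. We call $\Gamma$ \emph{$\delta$-regular} if $|\Gamma(T)|\ll T^{2\delta}$ and if for every $\eta\in(0,1)$ there are $C\ge1$ and $\kappa_0>0$ with the following property. Whenever $1\le V\le T^{1/2}$, there exist $\cB_1,\cB_2\subseteq\Gamma(CV)$ such that
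\begin{itemize}
\item[(i)] the map $\alpha\mapsto u\alpha$ on $\cB_1$ and the map $\beta\mapsto\beta w$ on $\cB_2$ take no value more than $CV^{\eta}$ times;
\item[(ii)] with at most $CT^{2\delta}V^{-\kappa_0}$ exceptions, every element of $\Gamma(T)$ has the form $\alpha g\beta$ with $\alpha\in\cB_1$, $\beta\in\cB_2$ and $g\in\Gamma(CTV^{-2+\eta})$.
\end{itemize}
In all statements involving $\Gamma$, implied constants may depend on $\Gamma$, $u$, $w$ and $k$.

\begin{theorem}\label{tail}
Suppose that $\Gamma$ is $\delta$-regular with $\delta>1/(k+1)$. Then there is $\kappa>0$ such that, for $2\le z\le T$,
\begin{equation}\label{taileq}
\left|\{\gamma\in\Gamma(T):\ p^k\mid f(\gamma)\mbox{ for some }p>z\}\right|\ll T^{2\delta}z^{-\kappa}.
\end{equation}
\end{theorem}

We next describe the expected density. Suppose that $\Gamma$ contains the identity $I$ and is closed under multiplication. Then its image $G_q$ in $\GL_2(\Z/q\Z)$ is a group. With $q(z)=\prod_{p\le z}p^k$, let
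\begin{equation}\label{density}
\mathfrak{S}(z)=\frac{|\{g\in G_{q(z)}:\ p^k\nmid f(g)\mbox{ for all }p\le z\}|}{|G_{q(z)}|}
\quad\mbox{and}\quad \mathfrak{S}=\lim_{z\to\infty}\mathfrak{S}(z).
\end{equation}
The limit exists because $\mathfrak{S}(z)$ is non-increasing. We say that there is a \emph{local obstruction} if $\mathfrak{S}(z)=0$ for some $z$. There is none if $f$ takes at least one $k$-free value on $\Gamma$, for instance if $f$ is a diagonal entry.

\begin{theorem}\label{groups}
Let $\Gamma$ be a finitely generated non-elementary subgroup of $\SL_2(\Z)$ with critical exponent $\delta>1/(k+1)$. Then, as $T\to\infty$,
\begin{equation}\label{groupseq}
|\{\gamma\in\Gamma(T):\ f(\gamma)\mbox{ is $k$-free}\}|=(\mathfrak{S}+o(1))\,|\Gamma(T)|.
\end{equation}
Moreover, $\mathfrak{S}>0$ unless there is a local obstruction.
\end{theorem}

An Euler product for $\mathfrak{S}$ is given in Lemma~\ref{local}. \newline

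Our second application is to continued fractions. Let $\cA$ be a finite set of at least two natural numbers. Let $K_{\cA}$ be the set of irrationals $[0;a_1,a_2,\ldots]$ with all $a_i\in\cA$, and let $\delta_{\cA}$ be its Hausdorff dimension. Write $N_{\cA}(T)$ for the number of finite words $(a_1,\ldots,a_j)$ over $\cA$ such that $[0;a_1,\ldots,a_j]$ has denominator at most $T$. Write $N_{\cA,k}(T)$ for the number of these words whose denominator is $k$-free.

\begin{theorem}\label{fractions}
If $\delta_{\cA}>1/(k+1)$, then there is a constant $\mathfrak{S}>0$ such that
\[ N_{\cA,k}(T)\sim\mathfrak{S}\,N_{\cA}(T)\asymp T^{2\delta_{\cA}} \quad\mbox{as } T\to\infty. \]
\end{theorem}

The dimensions for $\cA=\{1,3\}$, $\{1,4\}$ and $\{2,3\}$ are $0.454\ldots$, $0.411\ldots$ and $0.337\ldots$, respectively; see \cite{Jen}. Hence Theorem~\ref{fractions} applies to all three alphabets with $k=2$. The sets of denominators are very sparse. For $\cA=\{2,3\}$ there are only $O(T^{0.68})$ denominators up to $T$.

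\section{Preliminary Lemmas}

We begin with the orbit counting theorem. Let $\rho$ denote the hyperbolic distance in the upper half plane, so that $\rho(i,\gamma i)=2\log\|\gamma\|$ for $\gamma\in\SL_2(\Z)$.

\begin{lemma}\label{count}
Let $\Gamma$ be a finitely generated non-elementary subgroup of $\SL_2(\Z)$ with critical exponent $\delta$. There is $c>0$ such that, for each fixed $q$ and $h\in G_q$,
\[ |\{\gamma\in\Gamma(T):\ \gamma\equiv h \bmod q\}|\sim\frac{cT^{2\delta}}{|G_q|}. \]
If $\Gamma$ contains a parabolic element, then $\delta>1/2$.
\end{lemma}

\begin{proof}
The kernel $\Gamma'$ of reduction modulo $q$ is geometrically finite with critical exponent $\delta$. Its Bowen--Margulis--Sullivan measure is finite \cite{Sul} and its length spectrum is non-arithmetic \cite{Dal}. By Th\'eor\`eme 4.1.1 of \cite{Rob}, the number of $\gamma\in\Gamma'$ with $\rho(x,\gamma y)\le t$ is asymptotic to $c'\|\mu_x\|\|\mu_y\|e^{\delta t}$. Here $c'>0$ depends only on $\Gamma'$, and $\mu$ is the Patterson density of $\Gamma'$. This density is unique up to a scalar, so it is also that of $\Gamma$. Hence $\|\mu_{\gamma_0i}\|=\|\mu_i\|$ for $\gamma_0\in\Gamma$, and all cosets $\Gamma'\gamma_0$ have the same asymptotic count. The last assertion is due to Beardon \cite{Be1}.
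\end{proof}

\begin{lemma}\label{factor}
Let $\Gamma$ be as in Lemma~\ref{count}. There is a set $\Pi\subseteq\Gamma$, consisting of $I$ and the integral powers of finitely many parabolic elements, with the following property. If $X,Y\ge1$, then every $\gamma\in\Gamma(XY)$ can be written as $\gamma=\alpha\pi\beta$ with $\alpha,\beta\in\Gamma$, $\pi\in\Pi$ and
\[ \|\alpha\|\ll X,\qquad \|\beta\|\ll Y,\qquad \|\alpha\|\,\|\pi\|\,\|\beta\|\ll XY. \]
\end{lemma}

\begin{proof}
If $\|\gamma\|\le X$, take $\alpha=\gamma$ and $\pi=\beta=I$. Otherwise, let $x$ be the point of the geodesic segment $[i,\gamma i]$ with $\rho(i,x)=2\log X$. This segment lies in a fixed neighbourhood $\mathcal{C}$ of the convex hull of the limit set.

Since $\Gamma$ is geometrically finite (see Chapter 10 of \cite{Be2}), there are finitely many open horodiscs $H_j$, possibly none, which do not meet $\Gamma i$ and for which $\mathcal{C}\setminus\bigcup_j\Gamma H_j$ is compact modulo $\Gamma$. Each $H_j$ is preserved by a parabolic $\pi_j\in\Gamma$, whose powers act cocompactly on $\partial H_j$. We form $\Pi$ from these $\pi_j$.

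If $x$ lies in no translate of any $H_j$, then it is within bounded distance of some $\alpha i$, and we put $x^-=x^+=x$ and $\pi=I$. If $x\in\alpha_0H_j$, let $x^-$ and $x^+$ be the points at which the segment enters and leaves $\alpha_0H_j$. They are within bounded distance of points $\alpha_0\pi_j^{m}i$ and $\alpha_0\pi_j^{m'}i$, and we put $\alpha=\alpha_0\pi_j^m$ and $\pi=\pi_j^{m'-m}$.

In both cases let $\beta=(\alpha\pi)^{-1}\gamma$. Then $2\log\|\alpha\|$, $2\log\|\pi\|$ and $2\log\|\beta\|$ differ by $O(1)$ from $\rho(i,x^-)$, $\rho(x^-,x^+)$ and $\rho(x^+,\gamma i)$, respectively. The three bounds follow.
\end{proof}

For a natural number $q$, let $\Pj(q)$ be the projective line over $\Z/q\Z$. Its points are the pairs generating the unit ideal, taken up to multiplication by units. Two primitive vectors define the same point of $\Pj(q)$ if and only if $q$ divides their determinant, as one sees by moving the first to $(1,0)$ with an element of $\SL_2(\Z)$. For each row $\xi\in\Pj(q)$, exactly one column $\zeta\in\Pj(q)$ satisfies $\xi\zeta=0$. We also note that $|\Pj(p^k)|=p^{k-1}(p+1)$.

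\begin{lemma}\label{local}
Suppose that $\Gamma\subseteq\GL_2(\Z)$ contains $I$, is closed under multiplication and generates a finitely generated non-elementary group. Then there is $z_0$ such that
\[ \mathfrak{S}=\mathfrak{S}(z_0)\prod_{p>z_0}\left(1-\frac1{p^{k-1}(p+1)}\right). \]
In particular, $\mathfrak{S}>0$ unless there is a local obstruction.
\end{lemma}

\begin{proof}
The group generated by $\Gamma$ has the same images $G_q$ as $\Gamma$. Its intersection with $\SL_2(\Z)$ is finitely generated and Zariski dense in $\SL_2$. By strong approximation \cite{MVW,Wei}, the closure of this intersection in $\prod_p\SL_2(\Z_p)$ is open. So the closure contains $\prod_{p>z_0}\SL_2(\Z_p)$ for some $z_0$.

Let $z>z_0$ and $q'=q(z)/q(z_0)$. Then $G_{q(z)}$ contains $H=\{I\}\times\SL_2(\Z/q'\Z)$. On a coset $gH$, the value $f(gh)=(ug)(hw)$ is constant modulo $q(z_0)$, while $hw$ is uniformly distributed in $\Pj(q')=\prod_{z_0<p\le z}\Pj(p^k)$. The condition $p^k\mid f(gh)$ singles out one point of $\Pj(p^k)$. Letting $z\to\infty$ gives the formula.
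\end{proof}

For continued fractions, put
\[ g_a=\begin{pmatrix}0&1\\1&a\end{pmatrix}, \]
and let $\Gamma_{\cA}$ be the set of all products $\gamma=g_{a_1}\cdots g_{a_j}$ with $j\ge0$ and $a_1,\ldots,a_j\in\cA$. Distinct words give distinct matrices. The lower right entry $d(\gamma)$ is the denominator of $[0;a_1,\ldots,a_j]$, and no other entry is larger. Hence
\begin{equation}\label{continuant}
d(\gamma)\le\|\gamma\|\le2d(\gamma)\quad\mbox{and}\quad d(\alpha)d(\beta)\le d(\alpha\beta)\le2d(\alpha)d(\beta).
\end{equation}
The next lemma is of a known type; compare Lalley \cite{Lal} and Hensley \cite{Hen}. We need it for every alphabet and every modulus, so we include the usual transfer operator proof.

\begin{lemma}\label{cfcount}
Let $\Gamma=\Gamma_{\cA}$ and $\delta=\delta_{\cA}$. There is $c>0$ such that, for each fixed $q$ and $h\in G_q$,
\[ |\{\gamma\in\Gamma:\ d(\gamma)\le T,\ \gamma\equiv h\bmod q\}|\sim\frac{cT^{2\delta}}{|G_q|}. \]
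\end{lemma}

\begin{proof}
Write $G=G_q$ and let $\Gamma$ act on $[0,1]$ by fractional linear maps, so that $|\gamma'(0)|=d(\gamma)^{-2}$. On Lipschitz functions on $[0,1]\times G$ define
\[ L_sF(x,g)=\sum_{a\in\cA}|g_a'(x)|^sF(g_ax,g_ag). \]
We recall the standard facts, for which see \cite{PP}. When $G$ is trivial, the Ruelle--Perron--Frobenius theorem and Bowen's formula give a Lipschitz function $\phi>0$ with $L_\delta\phi=\phi$. The eigenvalue $1$ is simple and isolated, and it continues analytically in $s$ with negative derivative at $\delta$. For any $G$ and $\Re s=\delta$, uniform contraction and bounded distortion give, for some $\vartheta<1$,
\[ \|L_s^jF\|_\infty\ll\|F\|_\infty \quad\mbox{and}\quad \mathrm{Lip}(L_s^jF)\ll\vartheta^j\,\mathrm{Lip}(F)+|s|\,\|F\|_\infty. \]
By the theorem of Ionescu Tulcea and Marinescu \cite{ITM}, the operator $1-L_s$ is then invertible unless $1$ is an eigenvalue of $L_s$.

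We claim that $L_{\delta+it}F=F\ne0$ forces $t=0$ and $F\in\mathbb{C}\phi$. Put $\Phi=F/\phi$ and let $|\Phi|$ attain its maximum at $(x,g)$. For each $j$, the value $\Phi(x,g)$ is an average, with positive weights, of the numbers $|\gamma'(x)|^{it}\Phi(\gamma x,\gamma g)$ over the words $\gamma$ of length $j$. Therefore
\begin{equation}\label{align}
|\gamma'(x)|^{it}\Phi(\gamma x,\gamma g)=\Phi(x,g)\quad\mbox{for all }\gamma\in\Gamma.
\end{equation}
For $\gamma\ne I$, let $\lambda(\gamma)>1$ be its larger eigenvalue. We apply \eqref{align} to $\gamma^{j|G|}$ and to $\gamma^{(j+1)|G|}$, divide, and let $j\to\infty$. This gives $\lambda(\gamma)^{2it|G|}=1$.

Suppose that $t\ne0$. Then all the numbers $\log\lambda(\gamma)$ lie in a discrete subgroup of $\mathbb{R}$. Take $a\ne b$ in $\cA$ and put $\lambda=\lambda(g_a)$. In an orthonormal eigenbasis of $g_a$, the matrix $g_b$ becomes $\left(\begin{smallmatrix}A&B\\B&D\end{smallmatrix}\right)$ with $A>0$ and $AD-B^2=-1$. Here $B\ne0$, since $g_a$ and $g_b$ do not commute. The matrix $g_a^jg_b$ has trace $A\lambda^j+D(-\lambda)^{-j}$ and determinant $(-1)^{j+1}$, so $\lambda(g_a^jg_b)\lambda^{-j}\to A$. By discreteness, $\lambda(g_a^jg_b)=A\lambda^j$ for large $j$. The other eigenvalue is then $D(-\lambda)^{-j}$, whence $AD=-1$ and $B=0$, a contradiction.

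So $t=0$. The points $(\gamma x,\gamma g)$ accumulate at every point of $K_{\cA}\times G$, and by \eqref{align} the function $\Phi$ equals a non-zero constant $c_1$ there. If $F-c_1\phi$ were non-zero, the same argument would show that it does not vanish on $K_{\cA}\times G$. This proves the claim.

Now let $F_h$ be the indicator function of $g=h$. For $\Re s>\delta$ we have
\[ D_h(s):=\sum_{\substack{\gamma\in\Gamma\\ \gamma\equiv h\bmod q}}d(\gamma)^{-2s}=\sum_{j\ge0}L_s^jF_h(0,I). \]
The operator $L_s$ preserves the functions independent of $g$, and also the functions with mean zero in $g$. By the claim, $1-L_s$ is invertible on the latter space on the whole line $\Re s=\delta$. Hence $D_h(s)$ differs from $|G|^{-1}\sum_{\gamma\in\Gamma}d(\gamma)^{-2s}$ by a function holomorphic on $\Re s\ge\delta$. The last series continues holomorphically to $\Re s\ge\delta$, apart from a simple pole at $\delta$ with positive residue. The Wiener--Ikehara theorem completes the proof.
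\end{proof}

\section{Larger sieve inequality with prime power moduli}

In this section, $\cV$ is a finite set of primitive row vectors and $\cY$ is a finite set of primitive column vectors. We write
\[ E(q)=E(\cV,q)+E(\cY,q). \]
Implied constants depend only on $k$ and $\varepsilon$.

\begin{lemma}\label{bilinear}
Let $r$ and $m$ be coprime natural numbers with $m$ square-free. Let $\chi=\prod_{\ell\mid m}\chi_\ell$, where each $\chi_\ell$ is a non-principal character modulo $\ell$, and let $\chi=1$ if $m=1$. Then, for every $g\in\GL_2(\Z)$,
\[ \Bigg|\sum_{\substack{v\in\cV,\ y\in\cY\\ r\mid vgy}}\chi(vgy)\Bigg|\le m^{1/2}E(rm). \]
\end{lemma}

\begin{proof}
Replacing $\cY$ by $g\cY$ does not change $E(\cY,rm)$, so we may take $g=I$. For each $\ell\mid m$, fix a representative of every point of $\Pj(\ell)$ and form the matrix
\[ M_\ell=\left(\chi_\ell(\xi\zeta)\right)_{\xi,\zeta\in\Pj(\ell)}. \]
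Each row has $\ell$ entries of modulus $1$ and one zero entry. If $\xi\ne\xi'$, then $\zeta\mapsto(\xi\zeta:\xi'\zeta)$ permutes $\Pj(\ell)$, and so the inner product of the two rows is $\sum_{t\bmod\ell}\chi_\ell(t)=0$. Thus $M_\ell$ has operator norm $\ell^{1/2}$.

Let $M'$ be the matrix indexed by $\Pj(r)$ whose entry is $1$ if $\xi\zeta=0$ and $0$ otherwise. It is a permutation matrix. Hence $M=M'\otimes\bigotimes_{\ell\mid m}M_\ell$, which is indexed by $\Pj(rm)$, has operator norm $m^{1/2}$.

Modulo each $\ell\mid m$, a primitive vector is a unit multiple of one of the chosen representatives. Grouping the vectors by their images in $\Pj(rm)$, we can therefore write our sum as
\[ \sum_{\xi,\zeta\in\Pj(rm)}a(\xi)M(\xi,\zeta)b(\zeta). \]
Here $a(\xi)$ is a sum of numbers of modulus $1$, one for each $v\in\cV$ with image $\xi$, and similarly for $b(\zeta)$. It follows that $\sum|a(\xi)|^2\le E(\cV,rm)$ and $\sum|b(\zeta)|^2\le E(\cY,rm)$, which gives the lemma.
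\end{proof}

\begin{lemma}\label{powersieve}
Let $\varepsilon>0$, $V\ge2$ and $R>0$. Suppose that $\cV$ and $\cY$ each have at most $n$ elements, all of length at most $V$. Let $g\in\GL_2(\Z)$ with $\|g\|\le V$. Let $N$ be the number of pairs $(v,y)\in\cV\times\cY$ such that $vgy=rs^k$ for some integers $r,s$ with $1\le|r|\le R$ and $s\ge1$. Then
\begin{equation}\label{powersieveeq}
N\ll V^{\varepsilon}R^{1/2}n^{3/2}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $R\ge1$ and $1\le n\le9V^2$. Put $L=(n/R)^{1/2}$, so that $L\le3V$. The trivial bound is $N\le n^2=LR^{1/2}n^{3/2}$. Hence we may also assume that $L>V^{\varepsilon}$ and that $V$ is large.

Let $\cL$ be the set of primes $\ell\equiv1\pmod k$ with $L<\ell\le2L$. Then $J:=|\cL|\gg L/\log V$. For each $\ell\in\cL$, choose a character $\chi_\ell$ modulo $\ell$ of order $k$.

Suppose that $vgy=rs^k\ne0$. Then $\chi_\ell(vgy)\overline{\chi_\ell}(r)$ equals $0$ if $\ell\mid vgy$ and equals $1$ otherwise. Since $|vgy|\le V^3$, the first case occurs for $O(\log V)$ primes, and so for at most $J/2$ of them. Consequently,
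\[ N\le\frac4{J^2}\sum_{1\le|r|\le R}\ \sum_{\substack{v\in\cV,\ y\in\cY\\ r\mid vgy}}\Bigg|\sum_{\ell\in\cL}\chi_\ell(vgy)\overline{\chi_\ell}(r)\Bigg|^2. \]
We open the square. Only pairs $\ell,\ell'$ with $\gcd(r,\ell\ell')=1$ contribute. We apply Lemma~\ref{bilinear} with $m=1$ when $\ell=\ell'$, after bounding $|\chi_\ell|^2$ by $1$. When $\ell\ne\ell'$, we apply it with $m=\ell\ell'$ and $\chi=\chi_\ell\overline{\chi_{\ell'}}$. This yields
\begin{equation}\label{opened}
N\ll\frac1J\sum_{r\le R}E(r)+\frac L{J^2}\sum_{r\le R}\ \sum_{\ell,\ell'\in\cL}E(r\ell\ell').
\end{equation}

At most $2n$ pairs $(v,v')\in\cV^2$ have determinant zero, because then $v'=\pm v$. For every other pair, the determinant is non-zero and at most $V^2$ in absolute value. By the divisor bound, it is divisible by $r\ell\ell'$ for $O(V^{\varepsilon/2})$ triples $(r,\ell,\ell')$, and by $O(V^{\varepsilon/2})$ integers $r$. The same holds for $\cY$. Thus
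\[ \sum_{r\le R}E(r)\ll V^{\varepsilon/2}n^2+Rn \quad\mbox{and}\quad \sum_{r\le R}\ \sum_{\ell,\ell'\in\cL}E(r\ell\ell')\ll V^{\varepsilon/2}n^2+RJ^2n. \]
Inserting these bounds in \eqref{opened}, we find that $N\ll V^{\varepsilon}n^2/L+RLn$. With our choice of $L$, this is \eqref{powersieveeq}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{larger}]
The pairs with $\det(v,v')=0$ contribute $O(Pn)$. Every other pair is counted for $O(\log V)$ primes $p$. If it is counted at all, then $\det(v,v')=rp^k$ with $1\le|r|\le V^2P^{-k}$. Regarding $v$ as a row and $v'$ as a column, we have $\det(v,v')=vgv'$ with $g=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. So \eqref{largereq} follows from Lemma~\ref{powersieve}, with $R=V^2P^{-k}$ and with $\varepsilon/2$ in place of $\varepsilon$.
\end{proof}

In the following consequence of Theorem~\ref{larger}, it is essential that the size of $g$ is unrestricted.

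\begin{lemma}\label{uniform}
Let $\varepsilon$, $V$, $\cV$ and $\cY$ be as in Lemma~\ref{powersieve}, and let $P\ge2$. For every $g\in\GL_2(\Z)$, the number of pairs $(v,y)\in\cV\times\cY$ such that $p^k\mid vgy$ for some $p$ with $P<p\le2P$ is
\[ \ll Pn+V^{1+\varepsilon}P^{-k/2}n^{3/2}. \]
\end{lemma}

\begin{proof}
By Lemma~\ref{bilinear} with $r=p^k$ and $m=1$, this number is at most $\sum_{P<p\le2P}E(p^k)$. Now apply Theorem~\ref{larger} to $\cV$ and to $\cY$.
\end{proof}

\section{Proof of Theorem~\ref{tail}}

The hypothesis $\delta>1/(k+1)$ is equivalent to $(1-\delta)/(2\delta)<k/2$. So we can fix $\theta$ with $2\delta\theta>1$ and $(1-\delta)\theta<k/2$. Then
\begin{equation}\label{sigma}
\sigma:=\min\left\{2\delta-\frac1\theta,\ \frac k{2\theta}-1+\delta\right\}
\end{equation}
satisfies $0<\sigma<2\delta$. We take $\varepsilon=\sigma/4$ and use the definition of regularity with $\eta=\sigma/8$. Let $C$ and $\kappa_0$ be the resulting constants, and put $\kappa_1=\min\{\kappa_0,\sigma/4\}$. \newline

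Let $1\le V\le T^{1/2}$, and put $\cV=u\cB_1$ and $\cY=\cB_2w$. Each of these sets consists of $O(V^{2\delta})$ primitive vectors of length $O(V)$. For a set $\cD$ of integers, let $S(\cD)$ be the number of $\gamma\in\Gamma(T)$ with $f(\gamma)\in\cD$. Let $N(\cD)$ be the maximum, over $g\in\Gamma(CTV^{-2+\eta})$, of the number of pairs $(v,y)\in\cV\times\cY$ with $vgy\in\cD$. There are $O(T^{2\delta}V^{-4\delta+2\eta})$ such matrices $g$, and $f(\alpha g\beta)=(u\alpha)g(\beta w)$. Hence (i) and (ii) give
\[ S(\cD)\ll T^{2\delta}\left(V^{-\kappa_0}+V^{-4\delta+4\eta}N(\cD)\right). \]
In particular,
\begin{equation}\label{transfer}
N(\cD)\ll V^{4\delta-\sigma+\varepsilon}\quad\mbox{implies}\quad S(\cD)\ll T^{2\delta}V^{-\kappa_1}.
\end{equation}
We divide the primes into two ranges at $P_0=T^{1/(2\theta)}$. \newline

First let $2\le P\le P_0$, and let $\cD$ be the set of integers divisible by $p^k$ for some $p$ with $P<p\le2P$. We choose $V=P^\theta$, which is at most $T^{1/2}$. Lemma~\ref{uniform}, with a constant multiple of $V$ in place of $V$, and \eqref{sigma} give
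\[ N(\cD)\ll V^{1/\theta+2\delta}+V^{1+\varepsilon-k/(2\theta)+3\delta}\ll V^{4\delta-\sigma+\varepsilon}. \]
By \eqref{transfer}, we have $S(\cD)\ll T^{2\delta}P^{-\theta\kappa_1}$. We sum this over $P=2^jz\le P_0$ with $j\ge0$. The contribution to \eqref{taileq} of the primes $z<p\le P_0$ is therefore
\begin{equation}\label{medium}
\ll T^{2\delta}z^{-\theta\kappa_1}.
\end{equation}

For the primes $p>P_0$ we choose $V=T^{1/2}$. If $\gamma\in\Gamma(T)$, then $|f(\gamma)|\le|u||w|T$. So if $p^k\mid f(\gamma)$ with $p>P_0$, then $f(\gamma)$ lies in
\[ \cD=\{0\}\cup\{rs^k:\ 1\le|r|\le R,\ s\ge1\},\quad\mbox{where}\quad R=|u||w|V^{2-k/\theta}. \]
The matrices $g$ now satisfy $\|g\|\le CV^{\eta}\ll V$, so Lemma~\ref{powersieve} applies. Moreover, for each $v$ there are at most two primitive $y$ with $vgy=0$. Hence
\[ N(\cD)\ll V^{2\delta}+V^{1+\varepsilon-k/(2\theta)+3\delta}\ll V^{4\delta-\sigma+\varepsilon}. \]
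By \eqref{transfer}, the contribution of these primes is
\begin{equation}\label{large}
\ll T^{2\delta-\kappa_1/2}.
\end{equation}
Since $z\le T$, the bounds \eqref{medium} and \eqref{large} prove \eqref{taileq} with $\kappa=\kappa_1\min\{\theta,1/2\}$.

\section{Proof of Theorem~\ref{groups}}

We first show that $\Gamma$ is $\delta$-regular. Lemma~\ref{count} gives $|\Gamma(T)|\ll T^{2\delta}$. This holds for all $T>0$, because $\Gamma(T)$ is empty for $T<1$. Put $\tau=2\delta-1$ if $\Gamma$ has a parabolic element, and $\tau=1$ otherwise. By Lemma~\ref{count}, we have $0<\tau\le1$. \newline

Let $X,Y,B\ge1$. We claim that the number of $\gamma\in\Gamma(XY)$ whose factorization in Lemma~\ref{factor} has $\|\pi\|>B$ is
\begin{equation}\label{cusp}
\ll(XY)^{2\delta}B^{-\tau}\log\left(2\min\{X,Y\}\right).
\end{equation}
If $\Gamma$ has no parabolic element, then $\pi=I$ and there is nothing to prove. Otherwise, suppose that $X\le Y$. Restrict $\|\alpha\|$ and $\|\pi\|$ to dyadic ranges of sizes $A\ll X$ and $B'\ge B$. The set $\Pi$ has $O(B')$ elements in the second range, and $\|\beta\|\ll XY/(AB')$. So the number of triples $(\alpha,\pi,\beta)$ is
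\[ \ll A^{2\delta}B'\left(\frac{XY}{AB'}\right)^{2\delta}=(XY)^{2\delta}(B')^{-\tau}. \]
Summing over $A$ and $B'$ proves \eqref{cusp}. If $X>Y$, we exchange the roles of $\alpha$ and $\beta$. \newline

Now let $0<\eta<1$ and $1\le V\le T^{1/2}$. Put
\[ B_2=V^{\tau\eta/8}\quad\mbox{and}\quad B_1=B_2^{\tau/4}. \]
We apply \eqref{cusp} with $(X,Y,B)=(V,T/V,B_1)$ and absorb $\pi$ into the right-hand factor. Outside an exceptional set, every $\gamma\in\Gamma(T)$ is then of the form $\alpha\gamma_1$ with $\|\alpha\|\ll V$ and $\|\gamma_1\|\ll TB_1/V$. Next we apply \eqref{cusp} to $\gamma_1$, with $X\asymp TB_1V^{-2}$, $Y=V$ and $B=B_2$, and absorb $\pi$ into the left-hand factor. We arrive at
\begin{equation}\label{three}
\gamma=\alpha g\beta,\qquad\|\alpha\|,\|\beta\|\le C_1V,\qquad\|g\|\le C_1TV^{-2+\tau\eta/4},
\end{equation}
with $\alpha,g,\beta\in\Gamma$ and a constant $C_1$. Since there are $O(V^{2\delta})$ choices of $\alpha$, the number of $\gamma$ lost in the two steps is
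\begin{equation}\label{lost}
\ll T^{2\delta}\left(B_1^{-\tau}+B_1^{2\delta}B_2^{-\tau}\right)\log2V\ll T^{2\delta}B_1^{-\tau}\log2V.
\end{equation}

It remains to arrange (i). If the stabilizer of $u$ in $\Gamma$ is trivial, then $\alpha\mapsto u\alpha$ is injective, and we take $\cB_1=\Gamma(C_1V)$. Otherwise the stabilizer is generated by a parabolic element $\nu=I+hu^\perp u$. Here $h$ is a non-zero integer and $u^\perp$ is a primitive column with $uu^\perp=0$. Writing $v=u\alpha$, we have
\[ \nu^m\alpha=\alpha+mhu^\perp v. \]
So $\alpha\mapsto u\alpha$ takes the value $v$ at most $O(V/|v|)$ times on $\Gamma(C_1V)$. Thus (i) holds for
\[ \cB_1=\{\alpha\in\Gamma(C_1V):\ |u\alpha|>V^{1-\eta}\}. \]

We must count the elements omitted from $\cB_1$. Complete $u$ to a basis $u,u'$ of $\Z^2$. Then $u'\nu^m\alpha=u'\alpha\pm mhv$, and the component of $u'\alpha$ orthogonal to $v$ has length $1/|v|\le1$. For a suitable $m$ we therefore have $|u'\nu^m\alpha|\ll|v|$, and hence $\|\nu^m\alpha\|\ll|v|$. It follows that $u\Gamma$ contains $O(U^{2\delta})$ vectors of length at most $U$. Summing over dyadic $U\le V^{1-\eta}$ and recalling that $\tau=2\delta-1>0$ in this case, we get
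\[ |\Gamma(C_1V)\setminus\cB_1|\ll\sum_UU^{2\delta}\,\frac VU\ll V^{2\delta-\tau\eta}. \]
The transposed argument provides $\cB_2$. The number of products \eqref{three} with $\alpha\notin\cB_1$ or $\beta\notin\cB_2$ is then
\[ \ll V^{4\delta-\tau\eta}\left(TV^{-2+\tau\eta/4}\right)^{2\delta}\ll T^{2\delta}V^{-\tau\eta/2}. \]
Together with \eqref{lost}, this proves (ii). So $\Gamma$ is $\delta$-regular. \newline

Let $M(T)$ denote the left-hand side of \eqref{groupseq}. Let $M_z(T)$ be the number of $\gamma\in\Gamma(T)$ with $p^k\nmid f(\gamma)$ for all $p\le z$. For fixed $z\ge2$, Lemma~\ref{count} with $q=q(z)$ gives
\[ M_z(T)=(\mathfrak{S}(z)+o(1))\,|\Gamma(T)|. \]
By Theorem~\ref{tail}, we have $0\le M_z(T)-M(T)\ll T^{2\delta}z^{-\kappa}$ for $T\ge z$. Since $|\Gamma(T)|\asymp T^{2\delta}$, it follows that
\begin{equation}\label{limit}
\limsup_{T\to\infty}\left|\frac{M(T)}{|\Gamma(T)|}-\mathfrak{S}(z)\right|\ll z^{-\kappa}.
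\end{equation}
Letting $z\to\infty$, we obtain \eqref{groupseq}. The assertion on positivity is contained in Lemma~\ref{local}.

\section{Proof of Theorem~\ref{fractions}}

Take $\Gamma=\Gamma_{\cA}$, $\delta=\delta_{\cA}$, $u=(0,1)$ and $w=(0,1)^{\mathsf T}$, so that $f(\gamma)=d(\gamma)$. Lemma~\ref{cfcount} and \eqref{continuant} give $N_{\cA}(T)\asymp|\Gamma(T)|\asymp T^{2\delta}$. We check that $\Gamma$ is $\delta$-regular, with $\cB_1=\cB_2=\Gamma(CV)$ and with no exceptions in (ii). \newline

If $\gamma=g_{a_1}\cdots g_{a_j}$, then the vectors $\gamma w$ and $u\gamma$ determine the fractions $[0;a_1,\ldots,a_j]$ and $[0;a_j,\ldots,a_1]$, respectively. A rational number has at most two continued fraction expansions, so (i) holds.

For (ii), let $\gamma\in\Gamma(T)$ and $1\le V\le T^{1/2}$. Let $\alpha$ be the shortest initial segment of the word $\gamma$ with $d(\alpha)\ge V$, or the whole word if there is no such segment. Let $\beta$ be the shortest final segment of the remaining word with $d(\beta)\ge V$, or the whole remaining word if there is no such segment. Write $\gamma=\alpha g\beta$. Since $\cA$ is finite, \eqref{continuant} shows that $d(\alpha),d(\beta)\ll V$. It also shows that $d(g)\le TV^{-2}$, because either $g=I$ or both $d(\alpha)$ and $d(\beta)$ are at least $V$. This proves (ii). \newline

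The words counted by $N_{\cA}(T)$ lie in $\Gamma(2T)$, so Theorem~\ref{tail} applies to them. We repeat the argument leading to \eqref{limit}, with Lemma~\ref{cfcount} in place of Lemma~\ref{count}. This gives $N_{\cA,k}(T)/N_{\cA}(T)\to\mathfrak{S}$, with $\mathfrak{S}$ as in \eqref{density}.

Finally, the group generated by $\Gamma$ contains a free semigroup on two generators, and is therefore non-elementary. Since $f(I)=1$, there is no local obstruction. Hence $\mathfrak{S}>0$ by Lemma~\ref{local}.

\section{Implication of a Conjecture}

The exponent $1/(k+1)$ arises as follows. When $\gamma\in\Gamma(T)$ is cut into two equal parts, each part takes about $T^{\delta}$ values, and Lemma~\ref{bilinear} is efficient for moduli up to this size. If $f(\gamma)=rp^k$, we can thus deal with $p$ somewhat smaller than $T^{\delta}$, and with $|r|$ somewhat smaller than $T^{\delta}$. These cases cover every possibility precisely when $(k+1)\delta>1$. We expect that the restriction comes only from the method, but we are unable to prove this.

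\begin{conjecture}\label{conj}
Let $\Gamma$ be a finitely generated non-elementary subgroup of $\SL_2(\Z)$, or let $\Gamma=\Gamma_{\cA}$. Then
\[ \lim_{z\to\infty}\ \limsup_{T\to\infty}\ \frac{|\{\gamma\in\Gamma(T):\ p^2\mid f(\gamma)\mbox{ for some }p>z\}|}{|\Gamma(T)|}=0. \]
\end{conjecture}

Theorem~\ref{tail}, with the regularity proved in the last two sections, establishes the conjecture for $\delta>1/3$. The lower bound for $\delta$ entered the proofs of Theorems~\ref{groups} and \ref{fractions} only through Theorem~\ref{tail}, and any bound tending to zero with $z$ suffices in \eqref{limit}. Conjecture~\ref{conj} would therefore give both theorems for all $\delta>0$ and all $k\ge2$. In particular, a positive proportion of the continued fractions over any finite alphabet of at least two letters would have a square-free denominator.

\end{document}
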